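\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}

\begin{document}
\baselineskip=16pt

\begin{center}
{\LARGE A short proof of Hiai's log-majorization\\[4pt]
theorem for R\'enyi divergences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
Hiai found all $\alpha,z>0$, $\alpha\ne1$, for which one of the matrix functions
$$
B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2},\qquad
(B^{\frac{1-\alpha}{2z}}A^{\frac{\alpha}{z}}B^{\frac{1-\alpha}{2z}})^z
$$
is always log-majorized by the other. We give a short proof of his theorem. All the
log-majorizations follow from one factorization and the Cordes inequality, and two rank-one
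limits show that the parameter ranges are exact.
\end{abstract}

\section{Introduction}

Let $\bM_n^+$ denote the set of positive semidefinite $n\times n$ complex matrices. The
notation $X>0$ means that $X$ is positive definite, and $\|\cdot\|$ is always the operator
norm. List the eigenvalues of $X\in\bM_n^+$ as $\lambda_1(X)\ge\dots\ge\lambda_n(X)$. One says
that $X$ is \emph{log-majorized} by $Y\in\bM_n^+$, written $X\prec_{\log}Y$, if
$\det X=\det Y$ and
$$
\lambda_1(X)\cdots\lambda_k(X)\le\lambda_1(Y)\cdots\lambda_k(Y),\qquad1\le k\le n.
$$
In that case $\Tr X\le\Tr Y$; see \cite[Chapter II]{Bh}.

Throughout, $\alpha,z>0$ and $\alpha\ne1$. For $A,B\in\bM_n^+$ with $B>0$, put
\begin{align*}
P_\alpha(A,B)&:=B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2},\\
Q_{\alpha,z}(A,B)&:=(B^{\frac{1-\alpha}{2z}}A^{\frac{\alpha}{z}}B^{\frac{1-\alpha}{2z}})^z.
\end{align*}
The traces of these matrices define the \emph{maximal $\alpha$-R\'enyi divergence} and the
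\emph{$\alpha$-$z$-R\'enyi divergence} \cite{AD}, respectively. In order to compare the two
divergences, Hiai \cite{Hi1} proved the following.

\begin{thm}\label{T-1.1}
The following hold whenever $A,B\in\bM_n^+$ and $B>0$.
\begin{itemize}
\item[\rm(1)] If $0<\alpha<1$, then $P_\alpha(A,B)\prec_{\log}Q_{\alpha,z}(A,B)$.
\item[\rm(2)] If $\alpha>1$ and $z\le\min\{\alpha/2,\alpha-1\}$, then
$P_\alpha(A,B)\prec_{\log}Q_{\alpha,z}(A,B)$.
\item[\rm(3)] If $\alpha>1$ and $z\ge\max\{\alpha/2,\alpha-1\}$, then
$Q_{\alpha,z}(A,B)\prec_{\log}P_\alpha(A,B)$.
\end{itemize}
\end{thm}

His main theorem \cite[Theorem 4.1]{Hi1} adds that these are the only cases, even if one asks
just for the trace inequality or just for $2\times2$ matrices. The purpose of this note is to
give a simpler proof of that complete statement, which is Theorem \ref{T-3.2} below.

The proof in \cite{Hi1} uses four separate arguments for Theorem \ref{T-1.1}. Part (1) is
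deduced from the log-majorizations of Araki \cite{Ar} and Ando and Hiai \cite{AH} through two
limits of Lie--Trotter type. Part (3), and part (2) for $\alpha\le2$, are obtained from two
chains of operator inequalities akin to those of Tanahashi \cite{Ta}. Part (2) for $\alpha\ge2$
is the longest: it needs an iteration whose length grows with $\alpha$, in two versions
according to the parity of the integer part of $\alpha$. The converse rests on a second order
expansion with Fr\'echet derivatives and divided differences. The theorem is quoted in the
recent study \cite[Theorem 3.2]{Hi2}, and we know of no other proof of the complete statement.
For $z=1$ and $\alpha>1$ the log-majorizations belong to the family of
Bebiano--Lemos--Provid\^encia inequalities and their reverses, which have been treated with
inequalities of Furuta type; see \cite{MNF,Vu}.

Our proof writes $A^{\frac{\alpha}{2z}}B^{\frac{1-\alpha}{2z}}$, up to a unitary factor, as
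$X_1^sY_1^s\cdot X_2^tY_2^t$ with $X_i,Y_i>0$, where $s+t=1/z$ and both $X_1Y_1$ and $X_2Y_2$
have norm $\|P_\alpha(A,B)\|^{1/2}$. Each part of Theorem \ref{T-1.1} then takes one line, and
the thresholds $z=\alpha/2$ and $z=\alpha-1$ appear as $s=1$ and $t=0$. The only operator
inequality needed is the L\"owner--Heinz inequality.

Section 2 contains the factorization and the proof of Theorem \ref{T-1.1}. In Section 3 we
compute two rank-one limits and obtain the main theorem. The ideas taken from earlier work are
identified in Remarks \ref{R-2.2} and \ref{R-3.3}.

\section{Log-majorization}

The L\"owner--Heinz inequality \cite[Theorem V.1.9]{Bh} states that $0\le S\le T$ implies
$S^r\le T^r$ for $0\le r\le1$. We use it in the form of the \emph{Cordes inequality}
\cite[Theorem IX.2.1]{Bh}: for $X,Y>0$,
\begin{equation}\label{F-2.1}
\|X^rY^r\|\le\|XY\|^r\quad(0\le r\le1),\qquad\|X^rY^r\|\ge\|XY\|^r\quad(r\ge1).
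\end{equation}
Indeed, raising $X^2\le\|XY\|^2Y^{-2}$ to the power $r$ gives the first inequality. The second
is the first applied to $X^r,Y^r$ with the exponent $1/r$. By \eqref{F-2.1},
$\|X^rY^r\|^{1/r}$ is non-decreasing in $r>0$. Hence, for $A,B>0$,
\begin{equation}\label{F-2.2}
\|Q_{\alpha,z}(A,B)\|=\|A^{\frac{\alpha}{2z}}B^{\frac{1-\alpha}{2z}}\|^{2z}
\quad\mbox{is non-increasing in $z$.}
\end{equation}

The whole of Theorem \ref{T-1.1} will come from the next lemma.

\begin{lemma}\label{L-2.1}
Let $A,B>0$, $C:=B^{-1/2}AB^{-1/2}$ and $D:=C^{1/2}BC^{1/2}$. Define
$$
F(r):=D^{r/2}C^{(\alpha-1)r/2},\qquad G(r):=C^{\alpha r/2}B^{r/2},\qquad r\in\bR,
$$
and
$$
s:=\frac{\alpha}{z}-1,\qquad t:=1-\frac{\alpha-1}{z}.
$$
Then
$$
\|F(1)\|=\|G(1)\|=\|P_\alpha(A,B)\|^{\frac12},\qquad
\|F(s)G(t)\|=\|Q_{\alpha,z}(A,B)\|^{\frac1{2z}}.
$$
\end{lemma}

\begin{proof}
Take the polar decomposition $C^{1/2}B^{1/2}=D^{1/2}U$, where $U$ is unitary. Then
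$F(1)^*U=G(1)$ and $G(1)^*G(1)=P_\alpha(A,B)$, which gives the first assertion. Moreover
$A=B^{1/2}CB^{1/2}=U^*DU$. Since $(\alpha-1)s+\alpha t=1$, we obtain
$$
F(s)G(t)=D^{\frac s2}C^{\frac12}B^{\frac t2}
=D^{\frac{s+1}2}UB^{\frac{t-1}2}
=UA^{\frac{\alpha}{2z}}B^{\frac{1-\alpha}{2z}},
$$
and the second assertion follows from \eqref{F-2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1.1}]
Both matrices are continuous in $A$, so let $A>0$. Both have determinant
$(\det A)^\alpha(\det B)^{1-\alpha}$. The anti-symmetric tensor power $\wedge^k$ preserves
products and real powers of positive definite matrices, and
$\|\wedge^kX\|=\lambda_1(X)\cdots\lambda_k(X)$ for $X>0$. Replacing $A,B$ by
$\wedge^kA,\wedge^kB$, we therefore only have to compare the operator norms of
$P_\alpha(A,B)$ and $Q_{\alpha,z}(A,B)$.

In the notation of Lemma \ref{L-2.1}, put
$$
\kappa:=\|F(1)\|=\|G(1)\|,\qquad\mu:=\|F(s)G(t)\|.
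$$
As $s+t=1/z$, the lemma says that we must prove $\kappa^{s+t}\le\mu$ in (1) and (2), and
$\mu\le\kappa^{s+t}$ in (3). By \eqref{F-2.1}, the norms $\|F(r)\|$ and $\|G(r)\|$ are at most
$\kappa^r$ when $0\le r\le1$, and at least $\kappa^r$ when $r\ge1$. Note also that
$F(r)^{-1}=F(-r)^*$ and $G(r)^{-1}=G(-r)^*$.

(1)\enspace By \eqref{F-2.2} it is enough to treat $z\ge\alpha$. Then $-1\le s\le0$ and
$t\ge1$, so
$$
\kappa^t\le\|G(t)\|\le\|F(s)^{-1}\|\,\mu\le\kappa^{-s}\mu.
$$

(2)\enspace By \eqref{F-2.2} it is enough to treat $z=\min\{\alpha/2,\alpha-1\}$. Then
$s\ge1$, and $(\alpha-1)/2\le z\le\alpha-1$ gives $-1\le t\le0$, so
$$
\kappa^s\le\|F(s)\|\le\mu\,\|G(t)^{-1}\|\le\mu\,\kappa^{-t}.
$$

(3)\enspace By \eqref{F-2.2} it is enough to treat $z=\max\{\alpha/2,\alpha-1\}$. Then
$\alpha/2\le z\le\alpha$ gives $0\le s\le1$, and $z\ge\alpha-1$ gives $0\le t\le1$, so
\[
\mu\le\|F(s)\|\,\|G(t)\|\le\kappa^{s+t}.\qedhere
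\]
\end{proof}

\begin{remark}\label{R-2.2}\rm
The reduction to the operator norm is the standard device of \cite{Ar,AH}, and \eqref{F-2.2}
is the operator norm case of Araki's theorem. The polar decomposition in Lemma \ref{L-2.1}
plays the role of the identity
\begin{equation}\label{F-2.3}
(XX^*)^p=X(X^*X)^{p-1}X^*\qquad(X\mbox{ invertible},\ p\in\bR),
\end{equation}
familiar from Furuta's work \cite{Fu}; to check it, write $X=V(X^*X)^{1/2}$ with $V$ unitary.
Our argument for (3) is the proof of \cite[Proposition 2.1(3)]{Hi1} rewritten with norms. The
new observation is that, in this form, it also gives (1) and (2): one solves the same
factorization for one of its two factors. This replaces both the Ando--Hiai theorem and the
iteration for $\alpha\ge2$.
\end{remark}

\section{Main theorem}

It remains to show that no other parameters work. We let first $A$, and then $B^{-1}$, tend to
a rank-one projection. The limits are computed from the rule $(ww^*)^p=(w^*w)^{p-1}ww^*$, valid
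for a non-zero column vector $w$ and $p>0$.

\begin{prop}\label{P-3.1}
There are $2\times2$ matrices $A,B>0$ satisfying
\begin{itemize}
\item[\rm(a)] $\Tr P_\alpha(A,B)>\Tr Q_{\alpha,z}(A,B)$, provided that $\alpha>1$ and
$z>\min\{\alpha/2,\alpha-1\}$;
\item[\rm(b)] $\Tr P_\alpha(A,B)<\Tr Q_{\alpha,z}(A,B)$, provided that $0<\alpha<1$, or that
$\alpha>1$ and $z<\max\{\alpha/2,\alpha-1\}$.
\end{itemize}
\end{prop}

\begin{proof}
First take $B:=\diag(1,2)$, $v:=2^{-1/2}(1,1)^T$ and $A:=vv^*+\eps I$. Write
$\beta:=(\alpha-1)/z$. As $\eps\searrow0$,
$$
\Tr P_\alpha(A,B)\to(v^*B^{-1}v)^{\beta z},\qquad
\Tr Q_{\alpha,z}(A,B)\to(v^*B^{-\beta}v)^z.
$$
By the strict Jensen inequality for $x\mapsto x^\beta$, the first limit is larger than the
second if $0<\beta<1$, and smaller if $\beta<0$ or $\beta>1$. Taking $\eps$ small, we get (a)
when $z>\alpha-1$, and (b) when $0<\alpha<1$ or $z<\alpha-1$.

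Next let $\alpha>1$ and $x>1$, and take
$$
A:=\diag(1,x),\qquad v:=\bigl(\sqrt{1-x^{-2}},\,x^{-1}\bigr)^T,\qquad B:=(vv^*+\eps I)^{-1}.
$$
Put $m_r:=v^*A^rv=1-x^{-2}+x^{r-2}$. By \eqref{F-2.3} with $X=B^{-1/2}A^{1/2}$, we have
$P_\alpha(A,B)=A^{1/2}(A^{1/2}B^{-1}A^{1/2})^{\alpha-1}A^{1/2}$. As $\eps\searrow0$, both
$B^{-1}$ and $B^{\frac{1-\alpha}{2z}}$ tend to $vv^*$, and so
$$
\Tr P_\alpha(A,B)\to m_1^{\alpha-2}m_2,\qquad
\Tr Q_{\alpha,z}(A,B)\to m_{\alpha/z}^{\,z}.
$$
Now let $x\to\infty$. Then $m_1^{\alpha-2}m_2\to2$, whereas $m_{\alpha/z}^{\,z}$ tends to $1$
if $z>\alpha/2$ and to $\infty$ if $z<\alpha/2$. Taking $x$ large and then $\eps$ small, we get
(a) when $z>\alpha/2$, and (b) when $z<\alpha/2$.
\end{proof}

We have arrived at the full statement of \cite[Theorem 4.1]{Hi1}.

\begin{thm}\label{T-3.2}
Fix $\alpha,z>0$ with $\alpha\ne1$.
\begin{itemize}
\item[\rm(a)] Each of the following statements implies the others:
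\begin{itemize}
\item[\rm(i)] $P_\alpha(A,B)\prec_{\log}Q_{\alpha,z}(A,B)$ for all $n$ and all
$A,B\in\bM_n^+$ with $B>0$;
\item[\rm(ii)] $\Tr P_\alpha(A,B)\le\Tr Q_{\alpha,z}(A,B)$ for all $n$ and all
$A,B\in\bM_n^+$ with $B>0$;
\item[\rm(iii)] $P_\alpha(A,B)\prec_{\log}Q_{\alpha,z}(A,B)$ for all $2\times2$ matrices
$A,B>0$;
\item[\rm(iv)] $0<\alpha<1$, or else $\alpha>1$ and $z\le\min\{\alpha/2,\alpha-1\}$.
\end{itemize}
\item[\rm(b)] Each of the following statements implies the others:
\begin{itemize}
\item[\rm(i)] $Q_{\alpha,z}(A,B)\prec_{\log}P_\alpha(A,B)$ for all $n$ and all
$A,B\in\bM_n^+$ with $B>0$;
\item[\rm(ii)] $\Tr Q_{\alpha,z}(A,B)\le\Tr P_\alpha(A,B)$ for all $n$ and all
$A,B\in\bM_n^+$ with $B>0$;
\item[\rm(iii)] $Q_{\alpha,z}(A,B)\prec_{\log}P_\alpha(A,B)$ for all $2\times2$ matrices
$A,B>0$;
\item[\rm(iv)] $\alpha>1$ and $z\ge\max\{\alpha/2,\alpha-1\}$.
\end{itemize}
\end{itemize}
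\end{thm}

\begin{proof}
In both parts, (iv) implies (i) by Theorem \ref{T-1.1}, and (i) implies (ii) and (iii). Either
of (ii) and (iii) gives the trace inequality for all $2\times2$ matrices $A,B>0$. By the
corresponding part of Proposition \ref{P-3.1}, this forces (iv).
\end{proof}

\begin{remark}\label{R-3.3}\rm
Both limits in Proposition \ref{P-3.1} have precursors in \cite{Hi1}. The threshold
$z=\alpha-1$ is detected in \cite[Proposition 2.3]{Hi1} by taking $A$ to be a projection, with
the help of the equality case of Araki's inequality; for rank one, Jensen's inequality
suffices. In \cite[Section 4]{Hi1} an eigenvalue of $B$ is sent to infinity after the traces
have been expanded in a small rotation angle. We take that limit first, so the traces have
closed forms and no expansion is needed. Rank-one degenerations also supply the
counterexamples to related inequalities in \cite{Vu}.
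\end{remark}

\begin{thebibliography}{99}

\bibitem{AH}
T. Ando and F. Hiai, Log majorization and complementary Golden--Thompson type inequalities,
{\it Linear Algebra Appl.} {\bf 197/198} (1994), 113--131.

\bibitem{Ar}
H. Araki, On an inequality of Lieb and Thirring, {\it Lett. Math. Phys.} {\bf 19} (1990),
167--170.

\bibitem{AD}
K. M. R. Audenaert and N. Datta, $\alpha$-$z$-R\'enyi relative entropies,
{\it J. Math. Phys.} {\bf 56} (2015), 022202.

\bibitem{Bh}
R. Bhatia, {\it Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, New York, 1997.

\bibitem{Fu}
T. Furuta, Extension of the Furuta inequality and Ando--Hiai log-majorization,
{\it Linear Algebra Appl.} {\bf 219} (1995), 139--155.

\bibitem{Hi1}
F. Hiai, Log-majorization related to R\'enyi divergences, {\it Linear Algebra Appl.}
{\bf 563} (2019), 255--276; arXiv:1808.03866.

\bibitem{Hi2}
F. Hiai, Log-majorizations between quasi-geometric type means for matrices,
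arXiv:2510.04691, 2025.

\bibitem{MNF}
A. Matsumoto, R. Nakamoto and M. Fujii, Reverse of Bebiano--Lemos--Provid\^encia inequality
and complementary Furuta inequality, {\it RIMS K\^oky\^uroku} {\bf 1596} (2008).

\bibitem{Ta}
K. Tanahashi, The Furuta inequality with negative powers, {\it Proc. Amer. Math. Soc.}
{\bf 127} (1999), 1683--1692.

\bibitem{Vu}
T. D. Vuong, Sharp hyperbolic cutoffs and dimension-sharp counterexamples for reverse
Araki-type inequalities, arXiv:2607.01263, 2026.

\end{thebibliography}
\end{document}
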